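# Connection times in large ad-hoc mobile networks at every communication radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ participants who move independently in a bounded domain of $\mathbb R^d$ and relay messages over distances of order $N^{-1/d}$. Döring, Faraud and König enclosed the time for which two of them are connected between two asymptotic bounds, and left open whether a limit exists.

Starting from the recently proved Kozma–Nitzan inequality, we show that the critical Boolean model has no unbounded component in any dimension. We then characterise the radii at which the two bounds differ. There are at most countably many. At every other radius the connection time converges, and it still converges in law if the participants pause. For movement schemes with bounded two-time densities, such as the random waypoint model, we determine the connection time up to a vanishing error at every radius. At an exceptional radius no better general statement is possible: every value between the two bounds can be a limit point, and without bounded two-time densities there can be random limit points.

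## 1. Introduction and main results

### 1.1. Background and goals

A *mobile ad-hoc network* has no base stations. A message reaches its recipient through a chain of other participants, each within range of the previous one. Since everybody moves, such a chain exists at some times and not at others. The total time for which it exists, the *connection time*, measures the service offered to a given pair of users.

Döring, Faraud and König [6] studied this quantity in the thermodynamic limit. Their main theorem, [6, Theorem 1.2], gives an asymptotic lower bound and an asymptotic upper bound. In [6, Section 1.3.1] they name two reasons why these may differ. First, the percolation probability was not known to be continuous at the critical intensity in general dimension. Second, two supercritical regions may be separated by a set on which the population density is exactly critical. They expected that the second effect can destroy convergence or make the limit random. Their theorem also excludes participants who pause.

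We remove the first obstruction and determine exactly when the second is present. We describe the connection time also in its presence, show that it can indeed destroy convergence, and admit pauses.

### 1.2. The connection time in the thermodynamic limit

Fix $d\ge2$ and $R,T>0$. Consider the *Boolean model*, the union of the open balls of radius $R$ around the points of a Poisson process of intensity $\lambda$ in $\mathbb R^d$. Let $\theta(\lambda)$ be the probability that $B(0,R)$ meets an unbounded component; this is $\overline\theta(\lambda,R)$ in [6]. Let $\lambda_c=\lambda_c(R)=R^{-d}\lambda_c(1)$ be the critical intensity.

**Theorem 1.1.** *In every dimension $d\ge2$, the Boolean model at intensity $\lambda_c$ almost surely has no unbounded component. Consequently $\theta$ is continuous on $[0,\infty)$.*

Let $D\subset\mathbb R^d$ be bounded, open and connected. Let $X^1,X^2,\dots$ be independent copies of a jointly measurable process $X=(X_s)_{s\in[0,T]}$ in $D$, called *walkers*. Put $\varepsilon=N^{-1/d}$. For finite $\eta\subset D$ let
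$$Z(\eta)=D\cap\bigcup_{z\in\eta}B(z,R\varepsilon),$$
and call its components *clusters*. The connection time is
$$\tau_N=\int_0^T \mathbf 1\{X^1_s,X^2_s\text{ lie in the same cluster of }Z(\{X_s^1,\dots,X^N_s\})\}\,ds .$$
We write $\mathbb P_{1,2}$ and $\mathbb E_{1,2}$ for conditioning on $(X^1,X^2)$. The following assumption is in force throughout.

**Assumption 1.2.** For every $s\in(0,T]$, $X_s$ has a uniformly continuous density $f_s$ on $D$.

We use three conditions, listed in decreasing strength. Each is required for almost all $s<t$.

- **(B)** The pair $(X_s,X_t)$ has a bounded density. The bound may depend on $s$ and $t$.
- **(A)** The conditional law of $X_s$ given $X_t$ almost surely has no atom.
- **(P)** This conditional law almost surely has no atom except possibly at $X_t$.

Condition (A) is the one used in [6], and (P) allows pauses.

Define $h_s(x,y)=\sup_\gamma\min_\gamma f_s$, where $\gamma$ runs through the paths from $x$ to $y$ in $D$. We call $\lambda$ a *pass level* of $f_s$ if
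$$h_s(x,y)=\lambda<\min\{f_s(x),f_s(y)\}\quad\text{for some }x,y\in D.$$
The radius $R$ is *exceptional* if $\lambda_c(R)$ is a pass level of $f_s$ for a set of times $s$ of positive measure.

If $f_s(x)>\lambda_c$, let $\beta(x)$ be the closed ball around $x$ whose radius is half the distance from $x$ to the complement of $\{f_s>\lambda_c\}$. If $f_s(x),f_s(y)>\lambda_c$, let $q_{N,s}(x,y)$ be the probability that a cluster of $Z(\eta)$ meets both $\beta(x)$ and $\beta(y)$, where $\eta$ is a Poisson process of intensity $Nf_s$. Otherwise put $q_{N,s}(x,y)=0$. This is a static crossing probability.

With $\vartheta_s=\theta(f_s(X^1_s))\,\theta(f_s(X^2_s))$ and $\diamond\in\{>,\ge\}$, set
$$\sigma_N=\int_0^T q_{N,s}(X^1_s,X^2_s)\,\vartheta_s\,ds,\qquad \tau^\diamond=\int_0^T\mathbf 1\{h_s(X^1_s,X^2_s)\diamond\lambda_c\}\,\vartheta_s\,ds .$$
Measurability is checked as in [6, Section 1.2]. Our main result is the following.

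**Theorem 1.3.** *There are at most countably many exceptional radii, and $\tau^>=\tau^\ge$ almost surely if and only if $R$ is not exceptional. For every $R>0$ and almost every $(X^1,X^2)$, the following hold as $N\to\infty$.*

*(a) $\mathbb E_{1,2}\tau_N-\sigma_N\to0$, and $\tau^>\le\liminf\sigma_N\le\limsup\sigma_N\le\tau^\ge$.*

*(b) Under* (B), *$\tau_N-\sigma_N\to0$ in $L^2(\mathbb P_{1,2})$.*

*(c) Under* (A), *the distance from $\tau_N$ to $[\tau^>,\tau^\ge]$ tends to $0$ in $L^2(\mathbb P_{1,2})$. In particular, $\tau_N\to\tau^>$ if $R$ is not exceptional.*

*(d) Under* (P), *if $R$ is not exceptional, $\tau_N$ converges in law under $\mathbb P_{1,2}$. The moments of the limit are given by (3.6) below.*

For example, if the sets $\{f_s>\lambda\}$ are all connected, then no radius is exceptional. This remains true when $f_s$ equals $\lambda_c$ on a set of positive volume. The limit in (d) can be random, as walkers who never move show.

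### 1.3. Discussion

#### 1.3.1. What happens at an exceptional radius?

One would like to replace $\sigma_N$ in (b) by a limit, and (B) by (A). Neither is possible.

**Theorem 1.4.** *For every $d\ge2$ there are $D$, $R$ and two stationary movement schemes satisfying Assumption 1.2 with the following properties. For both, $\tau^><\tau^\ge$ with positive probability. For almost every $(X^1,X^2)$:*

*(i) the first scheme satisfies* (B), *and every point of $[\tau^>,\tau^\ge]$ is the limit in probability of $\tau_N$ along some subsequence;*

*(ii) the second scheme satisfies* (A), *and along a subsequence $\tau_N$ converges in law to $\frac12\delta_{\tau^>}+\frac12\delta_{\tau^\ge}$.*

In these examples the two supercritical regions meet at a narrow pass. A critical *wall* behaves differently. The following proposition covers the fractal lines in the plane that are mentioned in [6, Section 1.3.1].

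**Proposition 1.5.** *Let $x,y$ lie in different components $U,U'$ of $\{f_s>\lambda_c\}$. Suppose that $f_s\ge\lambda_c$ in a neighbourhood of some $z\in D\cap\partial U\cap\partial U'$. If $d=2$, or if near $z$ the sets $U,U'$ are the two sides of a $C^1$ hypersurface, then $q_{N,s}(x,y)\to1$.*

We do not decide whether $q_{N,s}$ converges at a smooth non-degenerate saddle point of height $\lambda_c$. We also obtain the random limit in Theorem 1.4(ii) only along a subsequence.

#### 1.3.2. Earlier work

Part (c) of Theorem 1.3 is the counterpart of [6, Theorem 1.2], where the two bounds contain the left and right limits of $\theta$. That theorem is stated for continuous $f_s$ and polygonal paths in $\{f_s\ge\lambda_c\}$. Its proof works with the components of this set and uses their compactness. Uniform continuity and the condition $h_s\ge\lambda_c$ make this explicit. Connection times in other scaling regimes are studied in [10].

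Theorem 1.1 was known for $d=2$ [16, Theorem 4.5] and in high dimensions [9]. To our knowledge it is new in the remaining dimensions. On the lattice, Kozma and Nitzan [12] reduced the problem to a connection inequality. This was proved in 2026 for bonds [15] and for hyperedges and sites [5, 17]; see [4, 7, 11] for expositions. We quote the site version from the preprint [17] and do not reprove it.

Our renormalisation follows the scheme of [8, 12] in the form given in [17]. In the continuum we measure entrances by volume, much as Pei [18] measures them by edge weight for long-range percolation. We attach seeds through the Mecke formula, and use isotropy to simplify the geometry.

Part (b) is a noise sensitivity statement. Proving such statements by an exploration that reveals little is an idea of [3, 22], developed for Poisson processes in [1, 13]. Here the noise is the movement of the walkers, and Theorem 1.1 is what makes the explored region small.

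### 1.4. The random waypoint model

Let $D$ be convex. The walker starts at $W_0$ and travels along straight lines to $W_1,W_2,\dots$, with a new speed on each trip. All waypoints and speeds are independent. The point $W_0$ has a uniformly continuous density, and the other waypoints have a common uniformly continuous density $w$. The speeds have a common bounded density $\varphi$ on $[v_-,v_+]\subset(0,\infty)$. The walker may pause at $W_1,W_2,\dots$ for times independent of the waypoints and speeds.

**Lemma 1.6.** *This model satisfies Assumption 1.2 and* (P). *Without pauses it satisfies* (B).

*Proof.* Condition on the pauses. Let $\xi_k$ be the velocity vector and $u_k$ the duration of trip $k$. Given $W_{k-1}=z$, the pair $(\xi_k,u_k)$ has density $w(z+u\xi)\varphi(|\xi|)u^{d-1}|\xi|$, which is bounded and has bounded support. So $(W_0,\xi_1,u_1,\dots,\xi_n,u_n)$ has a density bounded by $C^{n+1}$.

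Suppose that exactly $n$ trips have begun by time $t$, so that $u_1+\dots+u_{n-1}\le t$. For fixed durations,
$$X_s=W_0+\sum_k a_k\xi_k,\qquad X_t-X_s=\sum_k b_k\xi_k,$$
where $b_k\geq 0$ and $\sum b_k$ is the time spent moving during $[s,t]$. If $b_k>0$, we may substitute $(X_s,X_t)$ for $(W_0,\xi_k)$. Hence the law of $(X_s,X_t)$ is absolutely continuous off the diagonal, which gives (P). Without pauses some $b_k$ is at least $(t-s)/n$. The density is then at most
$$\sum_n C_1^n\Big(\frac n{t-s}\Big)^d\frac{t^{n-1}}{(n-1)!}<\infty .$$

Finally, substitute $x=X_s$ for $W_0$ alone. Each waypoint is then either equal to $x$ or, for almost all velocities, not on $\partial D$. Dominated convergence shows that $f_s$ extends continuously to $\overline D$. ∎

## 2. Proof of Theorem 1.1

By scaling, take $R=1/2$. Call two points of a configuration adjacent if their distance is less than $1$. Write $S\leftrightarrow Y$ if some component of this graph has a point in $S$ and a point in $Y$. We add "in $W$" if only points of $W$ may be used. We show that percolation at $\lambda$ implies percolation at some $\lambda'<\lambda$.

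### 2.1. The Kozma–Nitzan inequality in the continuum

**Theorem 2.1** ([17, Corollary 2.3]). *Consider independent site percolation on a finite graph, with arbitrary probabilities in $[0,1]$. Let $o$ be a vertex and $A,Y$ sets of vertices. If $\mathbb P(a\leftrightarrow Y)\ge1-\gamma$ for all $a\in A$, then $\mathbb P(o\leftrightarrow A,\ o\not\leftrightarrow Y)\le\gamma$.*

**Lemma 2.2.** *Consider the union of a finite set $\zeta$ and a homogeneous Poisson process on a bounded Borel set. Let $S,A\subset\zeta$, and let $Y$ be an open ball. If $\mathbb P(a\leftrightarrow Y)\ge1-\gamma$ for all $a\in A$, then $\mathbb P(S\leftrightarrow A,\ S\not\leftrightarrow Y)\le\gamma$.*

*Proof.* Take as sites the points of $\zeta$, which are always open, and the centres of the dyadic cubes of side $2^{-n}$, which are open if the cube contains a Poisson point. Join sites at distance less than $1$.

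Almost surely no Poisson point lies on $\partial Y$ or at distance exactly $1$ from another point. So the connection events agree with the original ones for all large $n$. Add an open vertex $o$ adjacent to the points of $S$. This can only increase $\mathbb P(a\leftrightarrow Y)$. Apply Theorem 2.1 and let $n\to\infty$. ∎

### 2.2. Passing a connection to the neighbouring cube

Put $Q=[-10r,10r)^d$, $Q'=Q+20re_1$, $H=B(0,r)$ and $H'=H+20re_1$.

**Proposition 2.3.** *Suppose that there is percolation at $\lambda$, and let $\gamma\in(0,1)$. For all large integers $r$, a Poisson process $\eta$ of intensity $\lambda$ on $Q\cup Q'$ satisfies*
$$\mathbb P(Q\leftrightarrow H')\ge1-\gamma. \tag{2.1}$$
*Moreover, for every finite $\zeta$ disjoint from $Q\cup Q'$ and every $S\subset\zeta$, the configuration $\eta\cup\zeta$ satisfies*
$$\mathbb P(S\leftrightarrow H,\ S\not\leftrightarrow H')\le20\gamma. \tag{2.2}$$

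*Proof. Step 1: connecting in a prescribed direction.* We claim that there is $m$ such that, for the process on $\mathbb R^d$, all large $r$, all $t\in[r,10r]$ and all unit vectors $e$,
$$\mathbb P\big(B(x,m)\leftrightarrow B(x+te,r/2)\text{ in }B(x,t)\big)\ge1-\gamma^2. \tag{2.3}$$

Fix a $\frac1{40}$-net of the unit sphere, with $n$ points. Choose $m$ such that $B(x,m)$ meets an infinite component with probability at least $1-\gamma^{2n}$. On that event, follow an infinite path until just before it leaves $B(x,t)$. It ends within distance $1+t/40<r/2$ of $x+te$ for some $e$ in the net. The $n$ corresponding events are increasing and, by isotropy, equally likely. The Harris–FKG inequality, applied to their complements, gives (2.3).

Taking $x=(10r-m)e_1$ and $t=10r$ proves (2.1).

For (2.2), put $H_i=B(5rie_1,r)$. It suffices to show that $\mathbb P(S\leftrightarrow H_i,\ S\not\leftrightarrow H_{i+1})\le5\gamma$ for $i=0,\dots,3$. Fix $i$, let $c$ be the centre of $H_i$, and put $Y=H_{i+1}$. A point $x\in B(c,2r)$ has distance between $3r$ and $7r$ from the centre of $Y$, and $B(c,9r)\subset Q\cup Q'$. So (2.3) gives
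$$\mathbb P(B(x,m)\leftrightarrow Y)\ge1-\gamma^2\qquad\text{for all }x\in B(c,2r). \tag{2.4}$$

*Step 2: a large entrance zone.* For $t\in\{r,\dots,2r-1\}$, consider the points connected to $S$ in the complement of $B(c,t)$. Let $\Gamma_t$ be the part of $B(c,t)$ at distance less than $1$ from these points. It is independent of $\eta\cap B(c,t)$, and it is non-empty if $S\leftrightarrow H_i$.

If $\Gamma_t\neq\emptyset$ and $\eta\cap\Gamma_t=\emptyset$, then the distance from $c$ to the set of all points connected to $S$ lies in $[t,t+1)$. These events are therefore disjoint for different $t$. Hence, for every $v>0$,
$$e^{-\lambda v}\sum_t\mathbb P(\Gamma_t\ne\emptyset,\ |\Gamma_t|<v)\le1 .$$
Fix $t$ such that
$$\mathbb P(S\leftrightarrow H_i,\ |\Gamma_t|<v)\le e^{\lambda v}/r. \tag{2.5}$$

*Step 3: reliable points in the entrance zone.* Put $\xi=\eta\cap B(c,t)$ and
$$A=\{a\in\xi:\ \mathbb P(a\not\leftrightarrow Y\mid\xi)\le\gamma\}.$$
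For $z$ in the shell $\{t-1<|z-c|<t\}$, let $b(z)\subset B(c,t)$ be the open ball of radius $m$ that has $z$ on its boundary and its centre on the segment $[c,z]$.

Let $\Sigma_z$ be the event that every point of the closure of $b(z)$ is at distance less than $1/2$ from $\eta\cap b(z)$. It is increasing, and its probability $p>0$ depends only on $m$ and $\lambda$. On $\Sigma_z$ the points of $\eta\cap b(z)$ are connected to each other, and one of them is adjacent to $z$.

Let $\Gamma$ be a deterministic subset of the shell with $|\Gamma|\ge v$. Let $n_1$ count the points $z\in\xi\cap\Gamma$ for which $\Sigma_z$ occurs, and let $n_2$ count those among them that are not in $A$. The event $\Sigma_z$ depends only on $B(z,2m)$. So the Mecke formula gives $\mathbb En_1=\lambda p|\Gamma|$ and $\operatorname{Var}n_1\le C(m,\lambda)|\Gamma|$. Together with Harris–FKG and (2.4), it also gives
$$\gamma\,\mathbb En_2\le\mathbb E\sum_{z\in\xi\cap\Gamma}\mathbf 1_{\Sigma_z}\mathbf 1\{z\not\leftrightarrow Y\}\le\lambda\int_\Gamma\mathbb P(\Sigma_z,\ b(z)\not\leftrightarrow Y)\,dz\le\gamma^2\,\mathbb En_1 .$$

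If $A\cap\Gamma=\emptyset$, then $n_1=n_2$, so either $n_1\le\frac12\mathbb En_1$ or $n_2\ge\frac12\mathbb En_1$. By Chebyshev's and Markov's inequalities this has probability at most $C'/v+2\gamma$, where $C'=C'(m,\lambda)$. Now $\Gamma_t$ is independent of $\xi$, and every point of $A\cap\Gamma_t$ is connected to $S$. Thus
$$\mathbb P(|\Gamma_t|\ge v,\ S\not\leftrightarrow A)\le C'/v+2\gamma. \tag{2.6}$$

*Step 4: gluing.* Lemma 2.2, applied conditionally on $\xi$, gives $\mathbb P(S\leftrightarrow A,\ S\not\leftrightarrow Y)\le\gamma$. Choose $v\geq C'/\gamma$ and then $r\ge e^{\lambda v}/\gamma$. Adding (2.5) and (2.6) gives the bound $5\gamma$. ∎

### 2.3. Finish of the proof

Fix a small $\gamma$ and choose $r$ as in Proposition 2.3. Choose $\lambda'\in(0,\lambda)$ with $(\lambda-\lambda')|Q\cup Q'|\le\gamma$. At intensity $\lambda'$, the bounds (2.1) and (2.2) hold with errors $2\gamma$ and $21\gamma$. Let $\eta$ now be a Poisson process of intensity $\lambda'$ on $\mathbb R^d$. For $v\in\mathbb Z^2\times\{0\}^{d-2}$ put $Q_v=Q+20rv$ and $H_v=H+20rv$.

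We examine sites one at a time. We start at $0$, and then always take the first unexamined neighbour of a good site, in a fixed ordering. Examining $v$ means revealing $\eta\cap Q_v$. Let $E$ be the union of the cubes revealed so far, including $Q_v$. Declare $v$ *good* if both of the following hold:

1. $v=0$, or $Q_0\leftrightarrow H_v$ in $E$;
2. $\mathbb P(Q_0\leftrightarrow H_w\text{ in }E\cup Q_w\mid\eta\cap E)\ge1-\sqrt\gamma$ for every unexamined neighbour $w$ of $v$.

By (2.1) and Markov's inequality, $0$ is good with probability at least $1-8\sqrt\gamma$.

Now let $v\ne0$ be the next site, and condition on the past. It has a good neighbour, and $Q_v$ is still unrevealed. So condition 1 fails with probability at most $\sqrt\gamma$. For each unexamined neighbour $w$, apply (2.2) in $Q_v\cup Q_w$, with $\zeta$ the set of revealed points and $S=\eta\cap Q_0$. By Markov's inequality, the probability that condition 1 holds and condition 2 fails for $w$ is at most $21\sqrt\gamma$. Hence $v$ is good with conditional probability at least $1-64\sqrt\gamma$.

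For small $\gamma$ this exceeds the site percolation threshold of $\mathbb Z^2$. Then infinitely many sites are good with positive probability [8, Lemma 1]. On that event one of the finitely many points in $Q_0$ lies in an infinite component. So $\lambda>\lambda'\ge\lambda_c$, which proves the first assertion.

For $C>0$, let $\theta^C(\lambda)$ be the probability that $B(0,C)$ meets an unbounded component. It is a decreasing limit of continuous increasing functions of $\lambda$, hence right-continuous. Therefore
$$\theta^C(\lambda)\to0\qquad\text{as }\lambda\downarrow\lambda_c. \tag{2.7}$$
Continuity of $\theta$ away from $\lambda_c$ is known; see [16, Theorem 3.9] and [6, Section 2.1]. ∎

## 3. Proof of Theorem 1.3

Section 3.1 treats a single time. Section 3.2 proves (a), and Section 3.3 treats the dependence between different times.

### 3.1. Static continuum percolation

We use two facts about the homogeneous Boolean model.

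- **(F1)** For $\lambda<\lambda_c$, the probability that $B(0,1)$ is connected to distance $r$ decays exponentially in $r$ [20, Lemma 10.2].
- **(F2)** Let $\lambda>\lambda_c$ and $a\in(0,1)$. With probability tending to $1$ as $M\to\infty$, the balls centred in a cube of side $M$ form exactly one component of diameter at least $aM$ ([21]; [20, Proposition 10.13]).

In this subsection $f$ is a uniformly continuous density on $D$, and $h$ and $\beta$ are defined from $f$. The Poisson process $\eta$ has intensity $\nu_Nf$, where $\nu_N/N\to1$, and $Z=Z(\eta)$. We write *whp* for "with probability tending to $1$". The first lemma is of a standard type; compare [19].

**Lemma 3.1.** *(i) For $\kappa,\rho>0$, whp every cluster meeting $\{f\le\lambda_c-\kappa\}$ has diameter less than $\rho$.*

*(ii) Let $V\subset\{f>\lambda_c\}$ be compact and connected, with non-empty interior. For every sufficiently small $\rho>0$, whp exactly one cluster of diameter at least $\rho$ meets $V$.*

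*Proof.* (i) We may take $\rho$ so small that $f\le\lambda_c-\kappa/2$ within distance $\rho$ of the set in question. Cover the set by $O(N)$ balls of radius $\varepsilon$, and use (F1) and a union bound.

(ii) We show that every $z\in\{f>\lambda_c\}$ is the centre of an open cube $Q$ with the following property. For each $\rho>0$, whp all paths in $Z\cap Q$ of diameter at least $\rho$ lie in one cluster, and any given ball of radius $2\rho$ in $Q$ whp contains such a path. This implies (ii): cover $V$ by finitely many such cubes, and note that overlapping cubes share a ball.

Tile space by closed blocks of side $M\varepsilon$, where $M\ge R$. Call a block *good* if the balls centred in it form a component of diameter at least $M\varepsilon/2$, and the balls centred in the concentric cube of side $5M\varepsilon$ form exactly one such component. The large components of adjacent good blocks are connected. For large $N$, a path in $Z$ of diameter at least $\rho$ that meets a good block is connected to the large component of that block.

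Given $\alpha>0$, use (F2) to choose $M$ such that a block is good with probability at least $1-\alpha$ at the constant intensity $Nf(z)$. Goodness depends on a region of volume $(5M)^d/N$. So for large $N$, all blocks in a sufficiently small cube around $z$ are good for $\eta$ with probability at least $1-2\alpha$. Declare all other blocks good, and let $Q$ be the concentric cube of half the size.

The range of dependence, counted in blocks, does not depend on $M$. For small $\alpha=\alpha(d)$, a Peierls estimate shows that whp every $*$-connected component of bad blocks has fewer than $(\log N)^2$ elements. The outer $*$-boundary of such a component consists of good blocks and is connected [23].

Call a block *free* if it is good and is not surrounded by a bad component. Every path of diameter at least $\rho$ meets a free block, since it cannot stay inside a maximal filled bad component. Any two free blocks in $Q$ are joined by a chain of adjacent good blocks: follow the segment between them, and bypass each bad component along its outer boundary. This chain stays within distance $o(1)$ of the segment. Both parts of the property follow. ∎

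We call the cluster in (ii) the *giant* of $V$. Whp it does not depend on the small number $\rho$. Two such sets in the same component of $\{f>\lambda_c\}$ whp have the same giant, because a third such set contains both.

Fix $x\ne y$ in $D$ and define the following events.

- $I$: the points $x,y$ lie in the same cluster of $Z(\eta\cup\{x,y\})$.
- $J$: some cluster of $Z$ meets both $\beta(x)$ and $\beta(y)$. We put $J=\emptyset$ unless $f(x),f(y)>\lambda_c$.
- $L_K(x)$, for $K>R$: some cluster of $Z$ meets $B(x,R\varepsilon)$ and leaves $B(x,K\varepsilon)$.

The event $L_K(x)$ depends only on the points in the *window* $B(x,(K+R)\varepsilon)$. After rescaling, these points converge in total variation to a homogeneous Poisson process. Hence
$$\lim_{K\to\infty}\lim_{N\to\infty}\mathbb P(L_K(x))=\theta(f(x)). \tag{3.1}$$

**Proposition 3.2.** *(i) $\lim_K\limsup_N\mathbb P\big(I\,\triangle\,(J\cap L_K(x)\cap L_K(y))\big)=0$.*

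*(ii) $\mathbb P(J)\to1$ if $h(x,y)>\lambda_c$, and $\mathbb P(J)\to0$ if $h(x,y)<\lambda_c$.*

*(iii) $\mathbb P(I)-\mathbb P(J)\,\theta(f(x))\,\theta(f(y))\to0$.*

*Proof.* For large $N$ we have $I\subset L_K(x)\cap L_K(y)$. If $\min\{f(x),f(y)\}\le\lambda_c$, everything follows from (3.1) and Theorem 1.1.

Otherwise let $\mathcal G_x,\mathcal G_y$ be the giants of $\beta(x),\beta(y)$. By Lemma 3.1(ii), whp $J$ holds exactly when $\mathcal G_x=\mathcal G_y$. Let $L(x)$ be the event that $\mathcal G_x$ meets $B(x,R\varepsilon)$. By the same lemma, whp $I$ holds exactly when $J\cap L(x)\cap L(y)$ does.

For large $N$ we have $L(x)\subset L_K(x)$. For every fixed small $\rho$, whp $L(x)$ holds as soon as a cluster meets $B(x,R\varepsilon)$ and leaves $B(x,\rho)$. Comparison with a homogeneous process and continuity of $\theta$ give $\liminf\mathbb P(L(x))\ge\theta(f(x))$. With (3.1), this proves (i).

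If $h(x,y)>\lambda_c$, the two balls lie in one component of $\{f>\lambda_c\}$, so whp $\mathcal G_x=\mathcal G_y$. If $h(x,y)<\lambda_c$, they are disjoint and every path between them meets $\{f\le h(x,y)\}$, so Lemma 3.1(i) applies. This proves (ii).

If the two balls intersect, $J$ holds whp. If they are disjoint, then for large $N$ the event $J$ does not depend on the points in the two windows. In both cases (iii) follows from (i) and (3.1). ∎

Tile $\mathbb R^d$ by cubes of side $\varepsilon$, and call their intersections with $D$ *cells*. A *$\delta$-exploration* reveals $\eta$ in one cell after another, choosing each cell from what it has already seen. It must stop before the total revealed volume exceeds $\delta$.

**Lemma 3.3.** *For every $\delta>0$ there are events $F=F_N$, not depending on the choice of $(\nu_N)$, such that $\limsup\mathbb P(I\triangle F)\le\delta$. Each $F$ is determined by a $\delta$-exploration and depends only on $\eta\cap\{f\ge\lambda_c/2\}$.*

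*Proof.* If $\min\{f(x),f(y)\}\le\lambda_c$, take $F=\emptyset$. Otherwise let $\kappa\in(0,\lambda_c/2)$ be so small that $x$ and $y$ belong to the compact set
$$V_\kappa=\{z\in D:\ f(z)\ge\lambda_c+\kappa,\ \operatorname{dist}(z,\partial D)\ge\kappa\}.$$
Choose a finite union $V\subset\{f>\lambda_c\}$ of closed balls whose interior contains $V_\kappa$. Put
$$E_\kappa=\{f>\lambda_c-\kappa\}\setminus V_\kappa,\qquad\eta'=\eta\cap E_\kappa .$$
Say that two components of $V$ are *linked* if a cluster of $Z(\eta')$ meets both. Let $J^\kappa$ be the event that the components containing $x$ and $y$ are equal or joined by a chain of links. We claim that
$$\mathbb P(J\triangle J^\kappa)\to0. \tag{3.2}$$

Whp linked components have the same giant, so $J^\kappa$ implies $\mathcal G_x=\mathcal G_y$. Conversely, suppose that $\mathcal G_x=\mathcal G_y$. Take a path in this cluster between the two components, and consider its excursions outside $V$. For large $N$ they meet no ball centred in $V_\kappa$. By Lemma 3.1(i) and uniform continuity, whp they meet no ball centred in $\{f\le\lambda_c-\kappa\}$. So they provide a chain of links, and (3.2) follows.

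Now reveal the cells that meet the two windows or lie within distance $R\varepsilon$ of $\partial V$. Then keep revealing cells within distance $R\varepsilon$ of the known parts of those clusters of $Z(\eta')$ that meet $\partial V$. When this ends, we know whether $J^\kappa\cap L_K(x)\cap L_K(y)$ occurs.

Let $z\in D\setminus(\partial V\cup\{x,y\})$ have distance more than $\kappa$ from $\partial D$, and put $C=R+\sqrt d+1$. For large $N$, the cell of $z$ is revealed only if a cluster of $Z(\eta')$ joins $B(z,C\varepsilon)$ to $\partial V$. Near $z$, the intensity of $\eta'$ is at most $N(\lambda_c+2\kappa)$. By Fatou's lemma, the expected revealed volume has upper limit at most
$$|D|\,\theta^C(\lambda_c+2\kappa)+|\{z\in D:\operatorname{dist}(z,\partial D)\le\kappa\}|.$$
By (2.7), this is less than $\delta^2/2$ for small $\kappa$.

Let $F$ be the event that the procedure ends within volume $\delta$ and that $J^\kappa\cap L_K(x)\cap L_K(y)$ occurs. For large $K$, the claim follows from Markov's inequality, (3.2) and Proposition 3.2(i). ∎

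### 3.2. Limiting expectation of the connection time

Almost surely $X^1_s\ne X^2_s$ for almost every $s$, and we consider only such times. Replace $X^3,\dots,X^N$ by a Poisson number of walkers with mean $N$, and let $\tilde\tau_N$ be the resulting connection time. At an exceptional radius it is not obvious that this change is harmless.

**Lemma 3.4.** *There is a coupling under which $\mathbb E_{1,2}|\tau_N-\tilde\tau_N|\to0$.*

*Proof.* Take the walkers from the same sequence $X^3,X^4,\dots$. Let $N^-\le N'\le N^+$ be the values of an independent unit-rate Poisson counting process at the times $\nu^-,N,\nu^+$, where $\nu^\pm=N\pm a\sqrt N$. Use $N'$ walkers for $\tilde\tau_N$. We have $N^-\le N-2\le N^+$ except with probability $O(a^{-2})$.

Fix $s$. Since $I$ is increasing, the two connection indicators at time $s$ differ with probability at most
$$O(a^{-2})+\mathbb P_{\nu^+}(I)-\mathbb P_{\nu^-}(I),$$
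where $\mathbb P_\nu$ refers to the intensity $\nu f_s$.

On a cell $c$, the relative entropy of the two Poisson laws is at most $\|f_s\|_\infty|c|(\nu^+-\nu^-)^2/\nu^-$. By the chain rule, the relative entropy of the outcomes of a $\delta$-exploration is at most $8a^2\|f_s\|_\infty\delta$ for large $N$. Pinsker's inequality and Lemma 3.3 give
$$\limsup_N\big(\mathbb P_{\nu^+}(I)-\mathbb P_{\nu^-}(I)\big)\le2\delta+2a\sqrt{\|f_s\|_\infty\delta}.$$
Let $\delta\downarrow0$ and then $a\to\infty$, and integrate over $s$. ∎

Since connection times are bounded by $T$, we may work with $\tilde\tau_N$ from now on. We write $I_s$ for the event $I$ at time $s$, with $x=X^1_s$ and $y=X^2_s$. Part (a) follows from Proposition 3.2(ii) and (iii) by dominated convergence.

Next we prove the assertions about exceptional radii. By Theorem 1.1, $\vartheta_s>0$ exactly when $f_s(X^1_s),f_s(X^2_s)>\lambda_c$. Therefore $\mathbb E(\tau^\ge-\tau^>)>0$ if and only if
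$$\int_0^T\mathbb P\big(h_s(X^1_s,X^2_s)=\lambda_c<\min_i f_s(X^i_s)\big)\,ds>0. \tag{3.3}$$
The function $h_s$ is constant on $U\times U'$ for any two distinct components $U,U'$ of $\{f_s>\lambda_c\}$. So the integrand is positive exactly when $\lambda_c$ is a pass level of $f_s$, and (3.3) says that $R$ is exceptional. In that case $\lambda_c(R)$ is an atom of the finite measure $\int_0^T\mathbb P(h_s(X^1_s,X^2_s)\in\cdot\,)\,ds$, which does not depend on $R$. This happens for at most countably many $R$.

### 3.3. Finish of the proof

**Proof of (b).** By (a) and dominated convergence, it suffices to show that $\operatorname{Cov}_{1,2}(\mathbf 1_{I_s},\mathbf 1_{I_t})\to0$ whenever $(X_s,X_t)$ has a density $p\le M$. Let $\delta\le\lambda_c/(4M)$. Let $F$ and $G$ be the indicators of the events of Lemma 3.3 at the times $s$ and $t$. We show that
$$|\operatorname{Cov}_{1,2}(F,G)|\le\sqrt{M\delta/\lambda_c}. \tag{3.4}$$
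Letting $N\to\infty$ and then $\delta\downarrow0$ finishes the proof.

Let $\Phi$ be a bounded functional of a Poisson process with intensity measure $\Lambda$, and let $\nabla_u\Phi$ be its change when a point $u$ is added. The Fock space representation and the Poincaré inequality [14, Chapter 18] give
$$\int(\mathbb E\nabla_u\Phi)^2\,\Lambda(du)\le\operatorname{Var}\Phi\le\int\mathbb E(\nabla_u\Phi)^2\,\Lambda(du). \tag{3.5}$$

The pairs of positions at times $s$ and $t$ form a Poisson process on $D\times D$ with intensity $Np$. Let $c_1,\dots,c_n$ be the cells revealed by the exploration for $F$, padded with empty sets so that $n$ is deterministic. Let $\mathcal F_j$ record these cells up to $c_j$ and the pairs in $(c_1\cup\dots\cup c_j)\times D$. Put
$$G_j=\mathbb E_{1,2}[G\mid\mathcal F_j],\qquad\psi_j(z)=\mathbb E_{1,2}[\nabla_zG\mid\mathcal F_j],$$
where $\nabla_z$ adds a point at $z$ at time $t$.

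The function $\psi_j$ vanishes outside $\{f_t\ge\lambda_c/2\}$. Given $\mathcal F_j$, the unrevealed walkers form a Poisson process at time $t$. On this set its intensity is at least $N(f_t-M\delta)\ge N\lambda_c/4$. Since $G$ has conditional variance at most $1/4$, the left inequality in (3.5) gives
$$N\int\psi_j(z)^2\,dz\le1/\lambda_c .$$

Given $\mathcal F_{j-1}$, the variable $G_j$ is a functional of the pairs in $c_j\times D$. Adding a pair $(z',z)$ changes it by $\psi_j(z)$. The right inequality in (3.5) therefore gives
$$\operatorname{Var}(G_j\mid\mathcal F_{j-1})\le M|c_j|/\lambda_c .$$
Summing these martingale increments, we get $\operatorname{Var}G_n\le M\delta/\lambda_c$. Since $F$ is $\mathcal F_n$-measurable, Cauchy–Schwarz yields (3.4). ∎

**Proof of (c) and (d).** We first define the limit. Fix times $\mathbf s=(s_1,\dots,s_k)$. For non-empty $S\subset\{1,\dots,k\}$, let $g_S$ be the density of the measure
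$$O\mapsto\mathbb P\big(\{a:X_{s_a}=z\}=S\text{ for some }z\in O\big).$$
We take the version given by upper limits of averages over small balls.

For $z\in D$, let $(\Pi_S)_S$ be independent Poisson processes on $\mathbb R^d$ with the constant intensities $g_S(z)$. Let $\Theta_{S_0}(z)$ be the probability that, for every $a\in S_0$, the Boolean model of $\bigcup_{S\ni a}\Pi_S$ connects $B(0,R)$ to infinity. Put
$$\Theta(\mathbf s)=\prod_{i=1}^2\ \prod_{z\in\{X^i_{s_1},\dots,X^i_{s_k}\}}\Theta_{\{a:\,X^i_{s_a}=z\}}(z).$$
The limiting moments in (d) are
$$\lim_{N\to\infty}\mathbb E_{1,2}\,\tau_N^k=\int_{[0,T]^k}\Theta(\mathbf s)\prod_{a=1}^k\mathbf 1\{h_{s_a}(X^1_{s_a},X^2_{s_a})>\lambda_c\}\,d\mathbf s. \tag{3.6}$$

Let $\Lambda_K(s)$ be the event $L_K(X^1_s)\cap L_K(X^2_s)$ at time $s$. We claim that under (P), for almost every $\mathbf s$, almost surely,
$$\lim_K\lim_N\mathbb P_{1,2}\Big(\bigcap_{a=1}^k\Lambda_K(s_a)\Big)=\Theta(\mathbf s). \tag{3.7}$$

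Take two of the times, $s<t$. Let $\pi(z,\cdot)$ be the conditional law of $X_s$ given $X_t=z$, with its mass at $z$ removed. Almost surely, $z=X^i_t$ has two properties: $\pi(z,\cdot)$ has no atom, and $z$ is a Lebesgue point of $f_t(\cdot)\pi(\cdot,O)$ for every rational ball $O$. Then, for every $z'$ and $C$,
$$\limsup_N N\,\mathbb P\big(X_s\in B(z',C\varepsilon),\ X_t\in B(z,C\varepsilon),\ X_s\ne X_t\big)\le|B(0,C)|\,f_t(z)\inf_{O\ni z'}\pi(z,O)=0 .$$
So the expected number of walkers that are seen in the relevant windows at two different locations tends to $0$.

Discard these walkers. Every remaining walker is seen at one location at most. Mark that location with the set $S$ of all indices $a$ such that the walker is there at time $s_a$. The marked points form a Poisson process whose intensity, in the relevant windows, differs from $Ng_S$ by a total mass $o(1)$.

Almost surely the two sample walkers share no location at the times $s_1,\dots,s_k$, and all their locations are Lebesgue points of all $g_S$. Hence the rescaled marked processes at distinct locations converge jointly in total variation to independent families $(\Pi_S)$. Letting $K\to\infty$ proves (3.7). By Fubini's theorem, for almost every $(X^1,X^2)$ it holds for all $k$ and almost every $\mathbf s$.

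Now put
$$\tau^\diamond_{N,K}=\int_0^T\mathbf 1\{h_s(X^1_s,X^2_s)\diamond\lambda_c\}\,\mathbf 1_{\Lambda_K(s)}\,ds.$$
Proposition 3.2(i) and (ii) give
$$\lim_K\limsup_N\ \mathbb E_{1,2}\big[(\tau^>_{N,K}-\tilde\tau_N)^++(\tilde\tau_N-\tau^\ge_{N,K})^+\big]=0. \tag{3.8}$$

Under (A) we have $g_S=0$ for $|S|\ge2$, so $\Theta(\mathbf s)=\prod_a\vartheta_{s_a}$. The cases $k=1,2$ of (3.7) then show that
$$\lim_K\lim_N\mathbb E_{1,2}\big[(\tau^\diamond_{N,K}-\tau^\diamond)^2\big]=0. \tag{3.9}$$
Together with (3.8), this proves (c).

Under (P), for non-exceptional $R$, we have $\lim_K\lim_N\mathbb E_{1,2}(\tau^\ge_{N,K}-\tau^>_{N,K})=\tau^\ge-\tau^>=0$. So (3.7) and (3.8) give (3.6). For variables with values in $[0,T]$, convergence of all moments implies convergence in law. This proves (d). ∎

## 4. Exceptional radii

### 4.1. Proof of Theorem 1.4

**The density.** Let $D=(-\frac12,\frac12)^d$, and choose $R$ with $\lambda_c(R)=1$. Let $\mathcal M$ be the set of continuous non-decreasing functions $u:[0,\frac12]\to[0,2]$ with $u(0)=0$ and $\int u=\frac12$. It is convex, and complete in the supremum norm. For $u,v\in\mathcal M$,
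$$f_{u,v}(x)=1+\tfrac14\big(u(|x_1|)-v(|x_2|)\big)$$
is a uniformly continuous probability density on $D$.

Let $\beta_\pm$ be the closed balls of radius $1/10$ around $\pm e_1/3$. Let $\mathcal X\subset\mathcal M^2$ be the open set of pairs for which $f_{u,v}>1$ on $\beta_+\cup\beta_-$. It contains $u(t)=v(t)=4t$, so it is a non-empty Baire space.

For a pair in $\mathcal X$, monotonicity shows that $\{f_{u,v}>1\}$ has exactly two components $U_\pm\supset\beta_\pm$. We have $h=1$ on $U_-\times U_+$, because $f_{u,v}\ge1$ on the first coordinate axis and $f_{u,v}\le1$ on $\{x_1=0\}$.

Let $q_N(f)$ be the probability, at intensity $Nf$, that a cluster meets both $\beta_+$ and $\beta_-$. Then $|q_N(f)-q_N(f')|\le N\|f-f'\|_{L^1}$. So for $\alpha\in[0,1]$ and $n\in\mathbb N$, the set
$$\mathcal O_{\alpha,n}=\{(u,v)\in\mathcal X:\ |q_N(f_{u,v})-\alpha|<1/n\text{ for some }N\ge n\}$$
is open. We show that it is dense.

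Fix $(u,v)\in\mathcal X$ and a small $a>0$. Replacing $u$ by $(1-a)u+a$ gives a density that is at least $1+a/4$ on the axis. For this density $q_N\to1$, by Lemma 3.1(ii). Replacing instead $v$ by $(1-a)v+a$ gives a density that is at most $1-a/4$ on $\{x_1=0\}$. For this density $q_N\to0$, by Lemma 3.1(i). Fix $N\ge n$ at which both probabilities are within $1/(2n)$ of their limits.

The constant function $1$ is an $L^1$-limit of elements $e\in\mathcal M$. For a suitable $e$, the pairs
$$((1-a)u+ae,\ v)\qquad\text{and}\qquad(u,\ (1-a)v+ae)$$
therefore satisfy $q_N>1-1/n$ and $q_N<1/n$, respectively. The segment between them stays within distance $2a$ of $(u,v)$, and it meets $\mathcal O_{\alpha,n}$ by the intermediate value theorem. This proves density.

For rational $t<t'$, the condition $u(t)<u(t')$ is also open and dense. By Baire's theorem there is thus $f=f_{u,v}$ such that $u$ is strictly increasing and every $\alpha\in[0,1]$ is a limit point of $(q_N(f))$. In particular, $\{f=1\}$ is a null set.

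**The movement.** Let $\mathcal P$ be a countable partition of almost all of $D$ into Borel sets of positive volume. For $W\in\mathcal P$, let $\Psi_W$ be a measure isomorphism from the circle to $W$, equipped with the normalised measure $f\,dx$. Choose $W$ with probability $\int_Wf$, and put $X_s=\Psi_W(Y_s)$, where $Y$ is an independent stationary Brownian motion on the circle.

Then $f_s=f$ for all $s$, and $(X_s,X_t)$ has a density for $s\neq t$, so (A) holds. The radius $R$ is exceptional, so $\tau^><\tau^\ge$ with positive probability.

**Proof of (i).** Take $\mathcal P=\{D\}$. Then (B) holds. By Lemma 3.1(ii), $q_{N,s}(x,y)-q_N(f)\to0$ on $U_-\times U_+$. Hence
$$\sigma_N=\tau^>+q_N(f)\,(\tau^\ge-\tau^>)+o(1),$$
and (i) follows from Theorem 1.3(b).

**Proof of (ii).** Let $J$ be the event that a cluster meets both $\beta_\pm$. Apply the construction in Lemma 3.3 with $x,y=\pm e_1/3$ and a sequence $\kappa_k\downarrow0$. The sets $E_k=E_{\kappa_k}$ decrease to the null set $\{f=1\}$. By (3.2), we can choose $N_k\uparrow\infty$ such that, at $N=N_k$,
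$$|q_{N_k}(f)-\tfrac12|<1/k\qquad\text{and}\qquad\mathbb P(J\triangle J^{\kappa_k})<1/k .$$

The event $J^{\kappa_k}$ depends only on $\eta\cap E_k$. By martingale convergence, it is within probability $1/k$ of an event $H_k$ that depends only on the numbers of points in the sets $E_k\cap Q$, where $Q$ runs through the dyadic cubes of some side $2^{-n_k}$. We take $(n_k)$ increasing.

Let $\mathcal P$ consist of $D\setminus E_1$ and the sets $(E_k\setminus E_{k+1})\cap Q$ of positive volume, with $Q$ of side $2^{-n_k}$. No walker leaves its member of $\mathcal P$. So $H_k$ is almost surely the same event at any two given times, and $\mathbb P(H_k)\to\frac12$. By Proposition 3.2,
$$\tilde\tau_{N_k}-\tau^>_{N_k,K}-\mathbf 1_{H_k}\big(\tau^\ge_{N_k,K}-\tau^>_{N_k,K}\big)\to0$$
in $L^1(\mathbb P_{1,2})$, as $k\to\infty$ and then $K\to\infty$. Now (3.9) and Lemma 3.4 prove (ii). ∎

### 4.2. Proof of Proposition 1.5

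Near $z$, the rescaled process dominates a critical homogeneous one. Fix $n\in\mathbb N$.

Let $d=2$. At criticality, an annulus with radii $r$ and $2r$ contains an occupied circuit with probability at least $c>0$, uniformly in large $r$ [2, Theorem 1.1]. Take $n$ small, separated annuli of this shape around $z$. Join $\beta(x)$ within $U$, and $\beta(y)$ within $U'$, to the inside of the smallest annulus by fixed paths. Any circuit meets both paths. By Lemma 3.1(ii), whp its cluster is then both $\mathcal G_x$ and $\mathcal G_y$. Hence $\liminf q_{N,s}(x,y)\ge1-(1-c)^n$.

Now consider the hypersurface. At criticality, $B(0,r/4)$ is connected to $\partial B(0,2r)$ with probability bounded below, uniformly in large $r$. Otherwise the finite-size criterion [16, Lemma 3.3] would exclude percolation slightly above $\lambda_c$. Cover the sphere by boundedly many caps and use isotropy. It follows that two balls of radius $r/2$ with centres at distance $2r$ are connected with probability at least $c>0$, using only points within distance $4r$ of their midpoint.

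Place $n$ small, separated pairs of such balls along the hypersurface, with the closure of one ball of each pair in $U$ and that of the other in $U'$. A connection within any pair whp forces $\mathcal G_x=\mathcal G_y$. Again $\liminf q_{N,s}(x,y)\ge1-(1-c)^n$. In both cases, let $n\to\infty$. ∎
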